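\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{A counterexample to Kalai's weak Borsuk conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that every polytope with $m$ facets can be covered by $m$ sets of smaller diameter.
We construct simple polytopes with at most $m$ facets that need $e^{c\sqrt m}$ such sets.
The construction is controlled by the cones spanned by the diameters at each vertex.
We also show that the metric polytope on $100$ points is a counterexample.
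\end{abstract}

\maketitle

Let $P$ be a convex polytope in $\R^d$.
A \emph{diameter} of $P$ is a pair of its points at maximum distance.
Both points are then vertices, and these pairs are the edges of the \emph{diameter graph} of $P$.
The least number $b(P)$ of sets of smaller diameter that cover $P$ equals the chromatic number of this graph.
(Given a proper colouring, take for each colour the closed set of points of $P$ that have a nearest vertex of that colour.)
Borsuk \cite{Borsuk} asked whether $d+1$ sets always suffice, and Kahn and Kalai \cite{KK} found polytopes with $b(P)\geq 1.2^{\sqrt d}$ for large $d$.
Kalai \cite[Section 4.2]{Kalai} then proposed a weaker statement.
\begin{conjecture}
If $P$ has $m$ facets, then $b(P)\leq m$.
\end{conjecture}
This holds for $d\leq 3$ by \cite{HR}.
It also holds for $d=4$, because simplices are trivial and six sets are now known to suffice in $\R^4$ (see Tolmachev \cite{Tolmachev}, who also reports an independent announcement by Chalmers).
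The polytopes of Kahn and Kalai satisfy the conjecture by Theorem~\ref{positive} below, and the recent nine-dimensional counterexample to Borsuk's conjecture \cite{OpenAI} is not a polytope.
We show that the conjecture is false, and that no polynomial in $m$ can repair it, even for simple polytopes.
\begin{theorem}\label{main}
For every sufficiently large $m$ there is a simple polytope $P$ with at most $m$ facets such that $b(P)\geq e^{\sqrt m/204}$.
\end{theorem}
These polytopes have at most $16d/5$ facets, where $d$ is their dimension.
Thus a linear number of facets already gives the Kahn--Kalai order of growth.
Schramm's theorem \cite{Schramm} gives $b(P)\leq(\sqrt{3/2}+o(1))^m$, and we do not close the gap between the two bounds.

The task is to enclose an exponentially large set $X$ in a polytope with few facets without increasing the diameter.
Such a polytope has to lie in the ball polytope of $X$, which is bounded by exponentially many spheres.
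We set the ball polytope aside, as does Swanepoel's proof \cite{Swanepoel} of V\'azsonyi's conjecture, which uses the cones
\[ B(x)=\operatorname{cone}\{x-y : \text{$xy$ is a diameter of $X$}\}. \]
He showed that, in every dimension, these cones meet only at the origin.
All that a polytope has to do near the diameters of $X$ is to separate these cones with its normal fan (Lemma~\ref{cones}).
This can take very few rays, whatever the chromatic number.
For instance, if $X$ consists of vertices of a cube, then the cones lie in different closed orthants.
We shall place each $B(x)$ strictly inside a simplicial normal cone of a polytope with few facets, and then cut off all other long segments with a few slabs.
\begin{corollary}\label{few}
For every sufficiently large $d$ there is a $d$-polytope $P$ with $d+O(\log^2 d)$ facets such that $b(P)\geq d^2$.
\end{corollary}
If simplicity is not required, a classical polytope is already a counterexample.
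Let $T\subset\R^3$ be the tetrahedron with vertices $(\xi,\eta,\xi\eta)$, $\xi,\eta\in\{\pm1\}$.
The \emph{metric polytope} $M_n$, in $\pm1$ coordinates, consists of all $(a_{ij})\in\R^{\binom n2}$ such that $(a_{ij},a_{jk},a_{ik})\in T$ for all distinct $i,j,k$.
It has at most $4\binom n3$ facets and contains the \emph{cut polytope}, which is the convex hull of the points $(x_ix_j)$, $x\in\{\pm1\}^n$; see \cite{DL}.
\begin{theorem}\label{metric}
For even $n\geq4$, the metric polytope and the cut polytope have the same diameters.
The polytope $M_{100}$ has at most $646\,800$ facets, while $b(M_{100})>830\,000$.
\end{theorem}
There are also two cases in which the conjecture survives.
\begin{theorem}\label{positive}
Let $P$ be a $d$-polytope. Then $b(P)\leq m$ in each of the following cases.
\begin{enumerate}
\item[(a)] The vertices of $P$ lie on a sphere, and $P$ is an affine image of a polytope with $m$ facets.
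\item[(b)] $P$ has $m\leq d+2$ facets.
\end{enumerate}
\end{theorem}
Part (a) is an instance of the covering argument of Yannakakis \cite{Yannakakis}.
It is enough for the application that motivated Kalai: with \cite{KK}, it reproves the theorem of Fiorini et al.\ \cite{Fiorini} that the cut polytope is not a projection of a polytope with polynomially many facets.

As in \cite{KK}, the chromatic numbers will be bounded with the theorem of Frankl and Wilson \cite[Theorem 2]{FW}, which we need in the following form.
\begin{itemize}
\item[(FW)] \emph{Let $q$ be a prime power, $q\leq k<2q$ and $k\leq n/2$.
A family of $k$-subsets of an $n$-set, no two of which meet in exactly $k-q$ elements, has at most $\binom n{q-1}$ members.}
\end{itemize}
The products $x_ix_j$ as coordinates also come from \cite{KK}, and they were combined with linear coordinates by Hinrichs \cite{Hinrichs}.

\begin{proof}[Proof of Theorem~\ref{main}]
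Let $q$ be a prime and $n=\lfloor 12q/5\rfloor$.
A point $p$ will have coordinates $u_{ij}$ and $s_{ij}$ for each ordered pair of distinct indices in $\{1,\dots,n\}$, and $a_{ij}=a_{ji}$ for each unordered pair.
The dimension is $d=\frac52n(n-1)$, and we use the Euclidean norm
\[ \norm{p}^2=\kappa\sum_{i\neq j}u_{ij}^2+\sum_{i<j}a_{ij}^2+\sum_{i\neq j}s_{ij}^2,
\qquad \kappa=\frac{4q-n}{n-1}>0. \]
Write $z_{ij}=(u_{ij},u_{ji},a_{ij})$ and $\bar u_i=\frac1{n-1}\sum_{j\neq i}u_{ij}$.
Inner products in $\R^3$ are the standard ones.

For $x\in\{\pm1\}^n$, let $\hat x$ be the point with $u_{ij}=x_i$, $a_{ij}=x_ix_j$ and $s_{ij}=1$.
If $x$ and $y$ differ in $t$ places, then
\[ \norm{\hat x-\hat y}^2=4t(4q-n)+4t(n-t)=4t(4q-t). \]
Hence the set $X$ of these points has diameter $4q$, attained exactly when $t=2q$.
Let $G$ be its diameter graph.
Apply (FW) to the vectors with exactly $k=\lfloor n/2\rfloor$ negative entries.
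Since $q-1\leq 5n/12$, Hoeffding's inequality gives $\binom n{q-1}\leq 2^ne^{-n/72}$, and so
\begin{equation}\label{chi}
\chi(G)\geq\binom nk\Big/\binom n{q-1}\geq\frac{e^{n/72}}{n+1}.
\end{equation}

For a small $\eps>0$, let $Q$ be the set of points that satisfy
\begin{align}
z_{ij}&\in\rho_{ij}T,\quad\text{where }\rho_{ij}=1-\eps(s_{ij}+s_{ji}-2) &&(i<j),\label{block}\\
s_{ij}&\geq\lvert 2u_{ij}-\bar u_i\rvert &&(i\neq j).\label{abs}
\end{align}
Here \eqref{block} stands for the four linear inequalities $\ipr{v}{z_{ij}}\geq-\rho_{ij}$, where $v$ runs over the vertices of $T$.
Their sum gives $\rho_{ij}\geq0$.
It follows that $Q$ is a polytope, and clearly $X\subset Q$.
For $\delta\geq0$, let $Q_\delta$ be the part of $Q$ where
\begin{equation}\label{slab}
-\delta\leq u_{ij}-\bar u_i\leq\delta,\qquad -\delta\leq s_{ij}-1\leq\delta\qquad(i\neq j).
\end{equation}
Altogether \eqref{block}--\eqref{slab} consist of $8n(n-1)$ linear inequalities.

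We need four lemmas, whose proofs come afterwards.
Recall that a vector $g$ lies in the interior of the normal cone $N_K(x)$ of a polytope $K$ if and only if $x$ is the only point of $K$ that maximizes $\ipr{g}{\cdot}$.
\begin{lemma}\label{cones}
Let $x,y$ be points of a polytope $K$.
If $xy$ is a diameter of $K$, then
\begin{equation}\label{int}
x-y\in\operatorname{int}N_K(x)\quad\text{and}\quad y-x\in\operatorname{int}N_K(y).
\end{equation}
Conversely, \eqref{int} implies that $(x,y)$ is a strict local maximum of the distance on $K\times K$.
\end{lemma}
\begin{lemma}\label{local}
If $\eps$ is small enough, then $\hat x-\hat y\in\operatorname{int}N_Q(\hat x)$ for every edge $\hat x\hat y$ of $G$.
\end{lemma}
\begin{lemma}\label{global}
The diameters of $Q_0$ are exactly the edges of $G$.
\end{lemma}
\begin{lemma}\label{simple}
If $\eps$ is small enough, then for every $\delta\in(0,1)$ the bounds in \eqref{slab} can be tightened so as to give a simple $d$-polytope $P$ with $Q_0\subset P\subset Q_\delta$.
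\end{lemma}
Fix $\eps$ as in Lemmas~\ref{local} and \ref{simple}.
By Lemmas~\ref{cones} and \ref{local}, the ordered edges of $G$ have an open neighbourhood $U$ in $Q\times Q$ in which every other pair has distance less than $4q$.
The sets
\[ \{(p,p')\in(Q_\delta\times Q_\delta)\setminus U:\norm{p-p'}\geq4q\},\qquad\delta>0, \]
are compact and nested, and by Lemma~\ref{global} their intersection is empty.
So one of them, with $\delta<1$, is empty.
For this $\delta$, the polytope $P$ of Lemma~\ref{simple} has diameter $4q$, and its diameters are the edges of $G$.
Therefore $b(P)=\chi(G)$, while $P$ has at most $8n(n-1)=16d/5$ facets.

Given $m$, take the largest prime $q$ for which $8n^2\leq m$.
Then $n=(1-o(1))\sqrt{m/8}$ by the prime number theorem.
Since $72\sqrt8<204$, the theorem follows from \eqref{chi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{few}]
Apply Theorem~\ref{main} with $m=\lceil(408\log d)^2\rceil$, and take pyramids repeatedly until the dimension is $d$.
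Each step adds one facet.
If each apex is close enough to a relative interior point of its base, the diameter does not change, so $b$ does not decrease.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cones}]
If $xy$ is a diameter and $p\in K$, then expanding $\norm{p-y}^2\leq\norm{x-y}^2$ gives $\ipr{x-y}{x-p}\geq\frac12\norm{x-p}^2$.
With the same inequality at $y$, this proves \eqref{int}.

Now assume \eqref{int}.
There is a $\gamma>0$ such that, for all $p,p'\in K$,
\[ \ipr{x-y}{p-x}\leq-\gamma\norm{p-x},\qquad \ipr{y-x}{p'-y}\leq-\gamma\norm{p'-y}. \]
(This is clear at the finitely many vertices, and extends to $K$ by convexity.)
With $\eta=\norm{p-x}+\norm{p'-y}$ we obtain
\[ \norm{p-p'}^2\leq\norm{x-y}^2-2\gamma\eta+\eta^2, \]
which is less than $\norm{x-y}^2$ when $0<\eta<2\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
The map $u_{ij}\mapsto x_iu_{ij}$, $a_{ij}\mapsto x_ix_ja_{ij}$ is an isometry that preserves $Q$ and $X$.
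So we may assume that $\hat x$ is the all-ones point $\one$.
Then
\[ \ipr{\one-\hat y}{p}=\sum_{i<j}\ipr{g_{ij}}{z_{ij}},\qquad
g_{ij}=\bigl(\kappa(1-y_i),\,\kappa(1-y_j),\,1-y_iy_j\bigr). \]
If $y_i=y_j=1$, then $g_{ij}=0$.
Otherwise $g_{ij}$ has two positive entries and one zero entry.
Let $\lambda_{ij}=\lambda_{ji}$ be the sum of the entries of $g_{ij}$.

For small $\eps$, the linear system
\begin{equation}\label{mu}
(1+4\eps)\mu_{ij}=\lambda_{ij}+\eps(\bar\mu_i+\bar\mu_j),\qquad
\bar\mu_i=\frac1{n-1}\sum_{j\neq i}\mu_{ij},
\end{equation}
has a unique solution $\mu_{ij}=\mu_{ji}$, and $\mu_{ij}\to\lambda_{ij}$ as $\eps\to0$.
Since $y$ has a negative entry, each $\bar\mu_i$ has a positive limit.
By \eqref{mu}, all $\mu_{ij}$ are then positive for small $\eps$.
Put
\[ h_{ij}=g_{ij}+\eps\,(\bar\mu_i-2\mu_{ij},\ \bar\mu_j-2\mu_{ij},\ 0). \]
By \eqref{mu}, the entries of $h_{ij}$ add up to $\mu_{ij}$.
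For small $\eps$, any two of them have a positive sum.
If $g_{ij}\neq0$, this follows by continuity.
If $g_{ij}=0$, then $\mu_{ij}\to0$, so the first two entries are positive and the third is zero.

Consequently $(1,1,1)$ is the only point of $T$ that maximizes $\ipr{h_{ij}}{\cdot}$.
The affine functions
\[ \beta_{ij}=\mu_{ij}\rho_{ij}-\ipr{h_{ij}}{z_{ij}},\qquad \tau_{ij}=s_{ij}-2u_{ij}+\bar u_i \]
are therefore nonnegative on $Q$, and $\beta_{ij}$ vanishes there only if $z_{ij}=\rho_{ij}(1,1,1)$.
We claim that
\begin{equation}\label{identity}
\ipr{\one-\hat y}{\one-p}=\sum_{i<j}\beta_{ij}+\eps\sum_{i\neq j}\mu_{ij}\tau_{ij}.
\end{equation}
Both sides vanish at $p=\one$, so it suffices to compare their linear parts.
On the right, the terms in $s_{ij}$ cancel.
Moreover,
\[ \sum_{i\neq j}\mu_{ij}(\bar u_i-2u_{ij})=\sum_{i\neq j}(\bar\mu_i-2\mu_{ij})u_{ij}, \]
and $\eps$ times this sum cancels the contribution of the vectors $h_{ij}-g_{ij}$.
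What remains is $-\sum_{i<j}\ipr{g_{ij}}{z_{ij}}$, which proves \eqref{identity}.

Thus $\one$ maximizes $\ipr{\one-\hat y}{\cdot}$ on $Q$, and every maximizer satisfies the $d$ linear equations $z_{ij}=\rho_{ij}(1,1,1)$, $\tau_{ij}=0$.
This system is nonsingular for $\eps=0$, hence also for small $\eps$, and so $\one$ is its only solution.
As there are finitely many $y$, one $\eps$ serves for all of them.
\end{proof}

Denote the coordinatewise product of two points by $p\circ p'$.
The vertices of $T$ form a group under this bilinear operation, so $T\circ T\subset T$.
Also $(1-\xi\eta)^2-(\xi-\eta)^2=(1-\xi^2)(1-\eta^2)$, which gives
\begin{equation}\label{product}
\norm{p-p'}\leq\norm{\one-p\circ p'}
\end{equation}
whenever all coordinates of $p$ and $p'$ lie in $[-1,1]$.
The next two proofs use this to move one end of a diameter to $\one$.
The polytope $Q_0$ is the standard relaxation of the Boolean quadric polytope, and the reduction to entries $0,\pm1$ below reflects its half-integrality, found by Padberg \cite{Padberg}.

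\begin{proof}[Proof of Lemma~\ref{global}]
The points of $Q_0$ are those with $s_{ij}=1$ and $u_{ij}=c_i$ for some $c\in[-1,1]^n$, where $(c_i,c_j,a_{ij})\in T$ for all $i\neq j$.
In particular $Q_0\circ Q_0\subset Q_0$.
The inequalities of $T$ say that
\begin{equation}\label{T}
\lvert c_i+c_j\rvert-1\leq a_{ij}\leq1-\lvert c_i-c_j\rvert.
\end{equation}
Hence every $p\in Q_0$ satisfies
\[ \norm{\one-p}^2\leq F(c):=(4q-n)\sum_i(1-c_i)^2+\sum_{i<j}\bigl(2-\lvert c_i+c_j\rvert\bigr)^2. \]
The hyperplanes $c_i=0$ and $c_i=\pm c_j$ cut $[-1,1]^n$ into simplices with vertices in $\{0,\pm1\}^n$, and $F$ is strictly convex on each of them.
So all maximizers of $F$ lie in $\{0,\pm1\}^n$.
If $c$ has $t$ entries $-1$, $r$ entries $0$ and $n-r-t$ entries $1$, then
\[ F(c)=(4q-n)(4t+r)+4t(n-r-t)+2r(r-1)+r(n-r), \]
which rearranges to
\[ 16q^2-F(c)=(4q-2t-r)^2+2r(2q+1-r). \]
For $r\leq2q$ this is nonnegative, and it vanishes only for $r=0$, $t=2q$.
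For $r>2q$ we use $t+r\leq n\leq12q/5$ to get $4q-2t-r\geq r-q>0$, and then
\[ 16q^2-F(c)\geq(r-q)^2+4qr-2r^2=2q^2-(r-q)^2\geq2q^2-(7q/5)^2>0. \]
Thus $F\leq16q^2$, with equality only at sign vectors with $2q$ negative entries.

Now let $p,p'\in Q_0$, with associated vectors $c,c'$, satisfy $\norm{p-p'}\geq4q$.
By \eqref{product}, $F(c\circ c')\geq16q^2$.
Hence $c$ and $c'$ are sign vectors that differ in $2q$ places.
Then \eqref{T} forces $a_{ij}=c_ic_j$, and likewise for $p'$.
So $pp'$ is an edge of $G$.
Since $X\subset Q_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{simple}]
Call a set of inequalities from \eqref{block} and \eqref{abs} \emph{admissible} if it contains at most three from each group of four in \eqref{block}, and at most one from each pair in \eqref{abs}.
For $\eps=0$ the normals of an admissible set are linearly independent, because each $s_{ij}$ occurs in at most one of them and any three vertices of $T$ are linearly independent.
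The same then holds for small $\eps$.
We may take $\eps<1/2$, so that $s_{ij}>0$ and $\rho_{ij}>0$ on $Q_\delta$.
Hence the inequalities \eqref{block} and \eqref{abs} that are tight at a point of $Q_\delta$ form an admissible set.

Now give each of the $4n(n-1)$ inequalities in \eqref{slab} its own bound in $(0,\delta)$ in place of $\delta$, and let $P$ be the resulting polytope.
It is full-dimensional, since the point with $u_{ij}=a_{ij}=0$ and $s_{ij}=1$ satisfies all inequalities strictly.
Consider an admissible set together with some inequalities from \eqref{slab}, and suppose that their normals are linearly dependent.
A dependence must involve \eqref{slab}, so these inequalities can be tight at a common point only if the new bounds satisfy a nontrivial affine equation.
Choose the bounds outside the finitely many hyperplanes obtained in this way.
Then at most $d$ inequalities are tight at any point of $P$, so $P$ is simple.
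\end{proof}

The metric polytope needs only a count over triples, of the kind used by Goodman \cite{Goodman}.

\begin{proof}[Proof of Theorem~\ref{metric}]
Let $a\in M_n$ and put $a_{ii}=1$.
For all $i,j,k$, distinct or not, $S_{ijk}=a_{ij}+a_{jk}+a_{ik}$ lies in $[-1,3]$.
Expanding and summing over all ordered triples,
\[ 0\leq\sum_{i,j,k}(1+S_{ijk})(3-S_{ijk})
=6n\bigl(n^2-\norm{\one-a}^2\bigr)-6\sum_k\Bigl(\sum_ia_{ik}\Bigr)^2. \]
Therefore $\norm{\one-a}\leq n$.
Equality forces $S_{iik}\in\{-1,3\}$, that is, $a_{ik}=\pm1$ for all $i,k$.

Since $M_n\circ M_n\subset M_n$, it follows from \eqref{product} that $\norm{a-a'}\leq n$ for all $a,a'\in M_n$, with equality only if all coordinates of $a$ and $a'$ are $\pm1$.
Such points of $M_n$ are vertices of the cut polytope, as one sees by taking $x_i=a_{1i}$.
Two sign vectors that differ in $n/2$ places give points at distance $n$.
This proves the first statement.

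For $n=100$, take the sign vectors with $x_{100}=1$ and exactly $49$ negative entries, and apply (FW) with $q=25$ and $k=49$ on a set of $99$ elements.
This gives $b(M_{100})\geq\binom{99}{49}/\binom{99}{24}>830\,000$, whereas $4\binom{100}3=646\,800$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
(a) Centre the sphere at the origin, and let $P=\pi(\widetilde P)$, where $\widetilde P$ has $m$ facets.
For each vertex $x$ of $P$ choose a preimage $\tilde x\in\widetilde P$.
The neighbours of $x$ in the diameter graph lie in the face of $P$ that minimizes $\ipr{x}{\cdot}$, and $x$ does not.
The preimage of this face is a face of $\widetilde P$ that misses $\tilde x$, so it lies in a facet that misses $\tilde x$.
Use this facet as the colour of $x$.
If $y$ is a neighbour of $x$, then the colour of $x$ contains $\tilde y$ and the colour of $y$ does not.

(b) A simplex has $m$ vertices, so let $m=d+2$.
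For a vertex $x$, let $S(x)$ be the set of facets that miss $x$; then $1\leq\lvert S(x)\rvert\leq2$.
The nonnegative linear dependences among the facet normals form a pointed two-dimensional cone whose interior consists of positive dependences.
Let $Z_1,Z_2$ be the sets of facets with coefficient zero on its two extreme rays.
Weighting the distances to the facet hyperplanes by a nonzero nonnegative dependence of the unit normals gives a positive constant on $P$.
Hence $S(x)\not\subset Z_i$ for $i=1,2$.

Let $xy$ be a diameter.
By Lemma~\ref{cones}, $x-y$ is a strictly positive combination of the normals of the facets through $x$, and similarly for $y-x$ and $y$.
Adding the two, we see that $S(x)\cap S(y)$ is $\emptyset$, $Z_1$ or $Z_2$.
In the last two cases it is a proper subset of $S(x)$, so it has at most one element.
Call a facet \emph{special} if it is the only element of $Z_1$ or of $Z_2$.
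Colour $x$ with a facet in $S(x)$ that is not special, if there is one.
Adjacent vertices then receive different colours.
A vertex left uncoloured has $S(x)=Z_1\cup Z_2$, so there is at most one, and we colour it with a special facet.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borsuk}
K. Borsuk, \emph{Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are}, Fund. Math. \textbf{20} (1933), 177--190.

\bibitem{DL}
M. M. Deza and M. Laurent, \emph{Geometry of cuts and metrics}, Springer, Berlin, 1997.

\bibitem{Fiorini}
S. Fiorini, S. Massar, S. Pokutta, H. R. Tiwary, and R. de Wolf, \emph{Exponential lower bounds for polytopes in combinatorial optimization}, J. ACM \textbf{62} (2015), Art.~17.

\bibitem{FW}
P. Frankl and R. M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica \textbf{1} (1981), 357--368.

\bibitem{Goodman}
A. W. Goodman, \emph{On sets of acquaintances and strangers at any party}, Amer. Math. Monthly \textbf{66} (1959), 778--783.

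\bibitem{HR}
A. Heppes and P. R\'ev\'esz, \emph{Zum Borsukschen Zerteilungsproblem}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 159--162.

\bibitem{Hinrichs}
A. Hinrichs, \emph{Spherical codes and Borsuk's conjecture}, Discrete Math. \textbf{243} (2002), 253--256.

\bibitem{KK}
J. Kahn and G. Kalai, \emph{A counterexample to Borsuk's conjecture}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 60--62.

\bibitem{Kalai}
G. Kalai, \emph{Some old and new problems in combinatorial geometry I: Around Borsuk's problem}, Surveys in Combinatorics 2015, Cambridge Univ. Press, 2015; arXiv:1505.04952.

\bibitem{OpenAI}
OpenAI, \emph{A nine-dimensional counterexample to Borsuk's covering assertion}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Padberg}
M. Padberg, \emph{The Boolean quadric polytope: some characteristics, facets and relatives}, Math. Programming \textbf{45} (1989), 139--172.

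\bibitem{Schramm}
O. Schramm, \emph{Illuminating sets of constant width}, Mathematika \textbf{35} (1988), 180--189.

\bibitem{Swanepoel}
K. J. Swanepoel, \emph{A new proof of V\'azsonyi's conjecture}, J. Combin. Theory Ser. A \textbf{115} (2008), 888--892; arXiv:0705.0606.

\bibitem{Tolmachev}
A. Tolmachev, \emph{Novel upper bounds for Borsuk numbers from contact points and spherical partitions}, preprint, 2026, arXiv:2611.16775.

\bibitem{Yannakakis}
M. Yannakakis, \emph{Expressing combinatorial optimization problems by linear programs}, J. Comput. System Sci. \textbf{43} (1991), 441--466.

\end{thebibliography}

\end{document}
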